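\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Pointwise estimates in high odd dimensions]
{A short proof of the pointwise estimates for higher order
Schr\"odinger equations in high odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n>4m$ be odd, and let $H=(-\Delta)^m+V$ have no positive eigenvalue,
where $V$ is a real decaying potential of class $C^{\frac{n+1}2-2m}$.
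Cheng, Huang, Huang and Zheng proved that the kernel of
$e^{-\ii tH}P_{ac}(H)$ obeys the same pointwise bound as the free kernel,
with an additional factor $(1+|t|)^2$ if zero is an eigenvalue. We give a
short proof under the same hypotheses. The theorem is reduced to $L^2$
estimates for frequency derivatives of the distorted plane waves. At high
energy, dilation and rotation covariance moves these derivatives onto the
potential, and no line singularities appear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
Let $m\ge1$ be an integer and let $V$ be a real decaying potential. This
paper concerns the size of the fundamental solution of
\[
\ii\partial_tu=Hu,\qquad H=(-\Delta)^m+V,\qquad (t,x)\in\R\times\R^n .
\]
If $V=0$, it is bounded by a multiple of $\Psi_t(x-y)$ (see \cite{Mi}), where
\[
\Psi_t(x)=|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x|\big)^{-\kappa_0},
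\qquad \kappa_0=\tfrac{n(m-1)}{2m-1}.
\]

For $m=1$ this is the dispersive estimate. Journ\'e--Soffer--Sogge
\cite{JSS} and Yajima \cite{Ya} extended it to potentials under conditions
on $\hat V$. Goldberg--Visan \cite{GV} showed that for $n>3$ it can fail if
$V$ has fewer than $\frac{n-3}2$ derivatives, and Erdo\u{g}an--Green
\cite{EG10} reached this threshold for $n=5,7$. For $m>1$ and $n>4m$, the
wave operator bounds of \cite{EG22,EG23} ask for more than
$\frac{n+1}2-2m$ derivatives, and by \cite{EGG} such bounds can fail with
fewer. Cheng--Huang--Huang--Zheng treated odd $n<4m$ in \cite{CHHZ1}, and
proved the following in \cite{CHHZ2}.

\begin{theorem}\label{main}
Let $m\ge1$, let $n>4m$ be odd, and let $V\in C^{\frac{n+1}2-2m}(\R^n)$ be
real-valued with
\[
|V(x)|\lesssim\jb x^{-(n+2)-},\qquad
|\partial^\alpha V(x)|\lesssim\jb x^{-(\frac{3n+1}2-2m)-}
\quad\text{for }|\alpha|\le\tfrac{n+1}2-2m.
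\]
Suppose that $H$ has no positive eigenvalue. Then for $t\ne0$ the operator
$e^{-\ii tH}P_{ac}(H)$ has an integral kernel $K(t,x,y)$ such that, for all
$x,y\in\R^n$,

\noindent{\rm(i)} $|K(t,x,y)|\le C\Psi_t(x-y)$ if $0$ is not an eigenvalue of $H$;

\noindent{\rm(ii)} $|K(t,x,y)|\le C(1+|t|)^2\Psi_t(x-y)$ if $0$ is an eigenvalue of $H$.
\end{theorem}

Since $(1+|t|)^2|t|^{-\frac n{2m}}\sim
(1+|t|)^{2-\frac n{2m}}(1+|t|^{-\frac n{2m}})$, this is exactly
\cite[Theorem 1.1]{CHHZ2}. The proof given there is the only one we know
of. Our purpose is to give a much shorter one.

\subsection{The difficulty in dimensions $n>4m$}
Put $s=\frac{n+1}2-2m$. At frequency $\lambda$ the free resolvent kernel
grows like $\lambda^s$, so the $k$-th Born term appears to exceed the free
term by $\lambda^{ks}$. In \cite{EG10,CHHZ2} this factor is removed by up to
$ks$ integrations by parts in the $k$ intermediate points. These create
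singularities along line segments, and the greater part of \cite{CHHZ2} is
spent on organizing and integrating them.

We study instead the distorted plane wave at a fixed point $x$, as a
function of the frequency $\xi$. Three observations then suffice.
\begin{enumerate}
\item Plancherel's theorem reduces the pointwise bound to $L^2$ bounds for
derivatives in $\xi$. In weighted $L^2$ spaces the free resolvent
\emph{decays} like $\lambda^{1-2m}$. As a result, a total gain of
$\lambda^{-s}$ is enough for every $k\ge2$. The term $k=1$ is explicit.
\item Dilating or rotating $\xi$ amounts to dilating or rotating the
potential about $x$. Hence a derivative in $\xi$ can be exchanged for a
derivative of $V$ and a factor $|\xi|^{-1}$. This gives the gain
$\lambda^{-s}$.
\item At low energy no cancellation between the two boundary values of the
resolvent is needed. A zero eigenvalue multiplies each of the two waves in
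the kernel by $|\xi|^{-2m}$, which accounts for the factor $(1+|t|)^2$.
\end{enumerate}

Several ingredients come from earlier work. Transferring free estimates
through the wave operator is Yajima's method \cite{Ya}, and its description
by measures is developed in three dimensions by Beceanu--Schlag \cite{BS}.
Formula \eqref{yajima} is Yajima's, and it suggested the weight in
Lemma~\ref{criterion}. The factorization \eqref{factor} is from
Erdo\u{g}an--Green \cite{EG22}. Extracting the phase $e^{\ii\lambda|x|}$ is
a standard device (see \cite{GV}), and the inversion at zero energy is a
simple case of the projection method of \cite{JK,JN}. Combining symmetries
with a Sobolev inequality is in the spirit of Klainerman \cite{Kl}. We have
not seen Lemma~\ref{criterion}(ii), or its combination with (2), elsewhere.

Apart from textbook facts, we quote only the formula for the free resolvent
kernel, the free estimates \eqref{trace} and \eqref{lap}, and the
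eigenfunction expansion \eqref{expansion}. None of them involves the
smoothness of $V$. Nothing from \cite{CHHZ1,CHHZ2} is used.

\subsection{Plan of the paper}
Let $R(\lambda)=((-\Delta)^m-\lambda^{2m}-\ii0)^{-1}$,
$T(\lambda)=R(\lambda)V$ and $e_\xi(z)=e^{\ii z\cdot\xi}$. For $\xi\neq0$ put
\[
\Phi_\xi=(I+T(|\xi|))^{-1}e_\xi,\qquad f_x(\xi)=e^{-\ii x\cdot\xi}\Phi_\xi(x).
\]
The kernel $K$ is the free one with the factor $f_x\overline{f_y}$ inserted
in its Fourier integral. We measure this factor in the following norm. Since
$\kappa_0<\frac{n-1}2$, we may fix $\kappa\in(\kappa_0,\frac{n-1}2)$. If
$f(\xi)=\int e^{\ii h\cdot\xi}\dd\mu(h)$ for a complex measure $\mu$, set
\begin{equation}\label{defM}
\|f\|_\M=\sup_{a\in\R^n,\,r>0}\ \jb{a/r}^{\kappa}
\int\jb{(a+h)/r}^{-\kappa}\dd|\mu|(h).
\end{equation}

Fix a radial $\chi\in C_0^\infty(\R^n)$ with $0\le\chi\le1$, equal to $1$
for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\chi_L=\chi(\cdot/L)$ and
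$\phi_L=\chi_L-\chi_{L/2}$ for $L\in2^{\mathbb Z}$. Let $\delta=1$ if $0$ is
an eigenvalue of $H$, and $\delta=0$ otherwise. For a dyadic $\Lambda\ge1$
write $f_x=p_x+|\xi|^{-2m\delta}q_x$, where
\[
p_x=1+(1-\chi_\Lambda)(f_x-1),\qquad
q_x=\chi_\Lambda|\xi|^{2m\delta}(f_x-1).
\]
Under the hypotheses of Theorem~\ref{main} we prove two estimates, both
uniform in $x$.

\begin{theorem}[low energy part]\label{low}
For each $\Lambda$ we have $\|q_x\|_\M\lesssim1$, and
\[
\|q_x(\lambda\,\cdot)\|_{L^2(\Sp^{n-1})}\lesssim\jb x^{-\frac{n-1}2},
\qquad\lambda>0.
\]
\end{theorem}

\begin{theorem}[high energy part]\label{high}
If $\Lambda$ is large enough, then $\sup_L\|\phi_Lp_x\|_\M\lesssim1$. If
$m=1$, then also $\|p_x\|_\M\lesssim1$.
\end{theorem}

Section~\ref{secpre} contains the preliminaries. The two theorems are proved
in Sections~\ref{seclow} and~\ref{sechigh}, and Theorem~\ref{main} is deduced
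from them in Section~\ref{secend}.

\subsection{Notations}
Write $\jb x=(1+|x|^2)^{1/2}$, $\Sp=\Sp^{n-1}$,
$\hat u(\xi)=\int e^{-\ii z\cdot\xi}u(z)\dd z$, and
\[
\nu=\tfrac{n-1}2,\qquad s=\nu+1-2m.
\]
These are integers, with $s\ge1$ and $2m\le\nu$. Fix $\ep>0$ so small that
\begin{equation}\label{decay}
|V(z)|\lesssim\jb z^{-n-2-3\ep},\qquad
|\partial^\alpha V(z)|\lesssim\jb z^{-n-s-2\ep}\quad(|\alpha|\le s),
\end{equation}
and put $\sigma=\frac12+\ep$. The space $L^2_a$ has norm $\|\jb z^au\|_2$.
The space $X_a$ consists of the continuous functions for which
$\|u\|_{X_a}=\sup\jb z^{-a}|u(z)|$ is finite, and $X=X_{1+\ep}$.

We write $\lambda=|\xi|$, and $A^{(j)}=\partial_\lambda^jA$ for a family
$A(\lambda)$. Let
\[
\theta=1+\lambda^{-1},\qquad\theta_j=\theta^{\max(j-1,0)},
\qquad\text{so that}\quad\theta_i\theta_j\le\theta_{i+j}.
\]
For a function $b$ on $\R^n\setminus\{0\}$ we use the quantity, depending on
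$\lambda$,
\[
[b]_j=\max_{|\alpha|\le j}\ \theta_{|\alpha|}^{-1}
\|(\partial^\alpha b)(\lambda\,\cdot)\|_{L^2(\Sp)}.
\]
Finally, $\E_x(\xi)=e^{\ii(|x||\xi|-x\cdot\xi)}$ and
$\Box_x=\Delta_\xi+2\ii x\cdot\nabla_\xi$. Constants do not depend on
$t,x,y,\lambda,L$ unless we say so.

\section{Preliminaries}\label{secpre}

\subsection{The free resolvent}
With $\zeta_l=e^{\ii\pi l/m}$, partial fractions give
\[
R(\lambda)=\frac1{m\lambda^{2m-2}}\sum_{l=0}^{m-1}
\zeta_l^2(-\Delta-\zeta_l^2\lambda^2)^{-1},
\]
where the term $l=0$ is the outgoing boundary value. For odd $n$ and
$\operatorname{Im}\zeta\ge0$, the kernel of $(-\Delta-\zeta^2)^{-1}$ is
$|x|^{2-n}e^{\ii\zeta|x|}Q(\zeta|x|)$. Here $Q$ is a polynomial of degree
$\nu-1$, and the Taylor series of $e^{\ii\rho}Q(\rho)$ contains no odd power
below $\rho^{n-2}$ (see \cite{Je}). Now $\sum_l\zeta_l^{2k}=0$ unless $m$
divides $k$, the terms with $l\ne0$ decay exponentially, and $n>4m$. Hence
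$R(\lambda)$ is convolution with $G_\lambda(x)=|x|^{2m-n}F(\lambda|x|)$,
where $F$ is entire and
\begin{equation}\label{F}
F(\rho)=c_0+c_1\rho^{2m}+O(\rho^{2m+1})\ \ (\rho\to0),\qquad
\big|\partial_\rho^j(e^{-\ii\rho}F(\rho))\big|\lesssim_j\jb\rho^{s-j}\ \ (\rho\ge0).
\end{equation}
Comparing powers of $\lambda$ in the equation for $G_\lambda$ shows that
$G_0=c_0|x|^{2m-n}$ and $c_1|x|^{4m-n}$ are the kernels of $(-\Delta)^{-m}$
and $(-\Delta)^{-2m}$.

Let $\ell=\max(1,\lambda)$ and $\Gamma(x)=|x|^{2m-n}\jb{\ell x}^s$. As
$s\ge1$, we have $r^i\jb{\lambda r}^{s-i}\le\theta_i\jb{\ell r}^s$ for
$r,i\ge0$. Together with $\big||x-z|-|x|\big|\le|z|$ and \eqref{F}, this gives
\begin{align}
\big|\partial_\lambda^j\big(e^{-\ii\lambda|x|}G_\lambda(x-z)\big)\big|
&\lesssim\Gamma(x-z)\sum_{i\le j}\theta_i|z|^{j-i},\label{ker1}\\
|\partial_\lambda^jG_\lambda(x)|&\lesssim\theta_j\jb x^j\,\Gamma(x).\label{ker2}
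\end{align}
Moreover $\Gamma(x)\lesssim|x|^{2m-n}\mathbf 1_{|x|\le1/\ell}+\ell^s|x|^{-\nu}$
and $\int|x-z|^{-2\nu}\jb z^{-n-2\ep}\dd z\lesssim\jb x^{-2\nu}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{conv}
\int\Gamma(x-z)|v(z)|\dd z\lesssim\jb x^{-\nu}
\big(\ell^{-2m}\|v\|_{X_{-\nu}}+\ell^s\|v\|_{L^2_{n/2+\ep}}\big).
\end{equation}

We quote two classical estimates. For $\|g\|_{L^2(\Sp)}\le1$ put
$u_g(z)=\int_\Sp e_{\lambda\omega}(z)g(\omega)\dd\omega$. The trace theorem
\cite{AH} and scaling give $\int_{|z|\le r}|u_g|^2\lesssim r\lambda^{1-n}$
for all $r>0$. Hence
\begin{equation}\label{trace}
\|u_g\|_\infty+\lambda^\nu\|u_g\|_{L^2_{-\sigma}}\lesssim1,\qquad\lambda>0.
\end{equation}
The limiting absorption principle for the free resolvent states that
\begin{equation}\label{lap}
\|R^{(j)}(\lambda)\|_{L^2_{j+\sigma}\to L^2_{-j-\sigma}}\lesssim_j\lambda^{1-2m},
\qquad\lambda\ge1,\ j\ge0.
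\end{equation}
For $m=1$ see \cite{Ag,JK,Je}. The general case follows by partial
fractions; see \cite[Section 3]{FSWY}.

\subsection{The perturbed resolvent at bounded energies}
In this subsection constants may depend on $\Lambda$, which is arbitrary.

\begin{lemma}\label{inverse}
For $0<\lambda\le2\Lambda$ the operator $I+T(\lambda)$ is invertible on $X$.
For $j\le\nu+1$,
\[
\|T^{(j)}\|_{X\to X_{j-\nu}}
+\big\|\partial_\lambda^j\big(\lambda^{2m\delta}(I+T)^{-1}\big)\big\|_{X\to X}
\lesssim\theta_j .
\]
\end{lemma}

\begin{proof}
If $\|u\|_X\le1$, then $|Vu|\lesssim\jb z^{-n-1-2\ep}$. By \eqref{ker2},
$\theta_j^{-1}\partial_\lambda^jG_\lambda(x)$ is dominated by a locally
integrable function which is $O(|x|^{j-\nu})$ at infinity, and $j-\nu\le1$.
This gives the bound for $T^{(j)}$. Because of the spare factor $\jb x^\ep$
in the norm of $X$, the family $T$ is $C^{\nu+1}$ in the operator norm of
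$X$. By the Arzel\`a--Ascoli theorem, $T(\lambda)$ is compact on $X$, also
for $\lambda=0$.

Let $\lambda>0$ and $u+Tu=0$. We follow Agmon \cite{Ag}. The function $v=Vu$
has $\hat v\in C^1\cap L^2$, and $\jb{Rv,v}=-\int V|u|^2$ is real. The
imaginary part of $\jb{Rv,v}$ is a positive multiple of
$\int_{|\xi|=\lambda}|\hat v|^2$, so $\hat v$ vanishes on this sphere. Thus
$\hat u=-\hat v/(|\xi|^{2m}-\lambda^{2m})\in L^2$ and $Hu=\lambda^{2m}u$.
Hence $u=0$, and $I+T$ is invertible.

Let $P$ be a bounded projection of $X$ onto the finite-dimensional kernel of
$I+T(0)$. Each $\psi$ in this kernel equals $-G_0*(V\psi)$, which lies in
$L^2$ because $n>4m$, and $H\psi=0$. So $P=0$ if $\delta=0$. Put
$D=\lambda^{-2m}(T(\lambda)-T(0))$ and
\[
M(\lambda)=(I+T)(I-P+\lambda^{-2m}P)=(I+T)(I-P)+DP.
\]
The kernel of $D$ is $r^{4m-n}F_1(\lambda r)V(z)$, where $r=|x-z|$ and
$F_1(\rho)=\rho^{-2m}(F(\rho)-c_0)$. By \eqref{F}, $F_1$ is entire and all
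its derivatives are $O(\jb\rho^{s-2m})$ for $\rho\ge0$. Since
$\nu+s-2m=n-4m>0$, we get for $j\le\nu+1$
\[
\big|\partial_\lambda^j\big(r^{4m-n}F_1(\lambda r)\big)\big|
\lesssim r^{4m-n+j}\jb{\lambda r}^{s-2m}
\lesssim\theta_j\,r^{4m-n}\jb r^{n-4m+1}.
\]
This majorant is locally integrable and $O(r)$ at infinity. As before, we
obtain $\|M^{(j)}\|_{X\to X}\lesssim\theta_j$. Since $\theta_1=1$, the family
$M$ extends continuously to $\lambda=0$, with
\[
M(0)=(I+T(0))(I-P)+(-\Delta)^{-2m}VP.
\]

This operator is the identity plus a compact operator. Suppose $M(0)u=0$,
put $\psi=Pu$, and integrate the equation against $V\bar\psi$. The first term
gives zero, because $G_0$ is real and even and $\psi+T(0)\psi=0$. The second
gives $\|(-\Delta)^{-m}V\psi\|_2^2=\|\psi\|_2^2$. So $Pu=0$. Then
$(I+T(0))u=0$, whence $u=Pu=0$.

Thus $M$ is invertible on all of $[0,2\Lambda]$, and $M^{-1}$ is bounded
there. Differentiating the inverse and using
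$\theta_i\theta_j\le\theta_{i+j}$ gives
$\|\partial_\lambda^jM^{-1}\|\lesssim\theta_j$. The lemma follows from
$(I+T)^{-1}=(I-P+\lambda^{-2m}P)M^{-1}$.
\end{proof}

In particular $\Phi_\xi$ is well defined. It is the outgoing distorted plane
wave, and the eigenfunction expansion theorem for short range potentials
(\cite{Ag}, \cite[Chapter XIV]{Ho}) states that
\begin{equation}\label{expansion}
\jb{\varphi(H)P_{ac}(H)u,v}=(2\pi)^{-n}\int\varphi(|\xi|^{2m})
\jb{u,\Phi_\xi}\jb{\Phi_\xi,v}\dd\xi
\end{equation}
for bounded Borel $\varphi$ and $u,v\in C_0^\infty$. This is Stone's formula,
combined with the fact that the jump of the resolvent of $H$ across
$\lambda^{2m}$ is $(I+T)^{-1}(R-R^*)(I+T^*)^{-1}$.

\subsection{The algebra $\M$}
The functions with finite norm \eqref{defM} form a Banach algebra $\M$ with
unit, since $|\mu_1*\mu_2|\le|\mu_1|*|\mu_2|$. The norm is invariant under
dilations and complex conjugation. It dominates the total variation
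$\|\mu\|$ (take $a=0$ and $r\to\infty$), and hence $\|f\|_\infty$.

\begin{lemma}\label{criterion}
{\rm(i)} If $\mu=\int_\Sp\mu_\omega\dd\omega$, where $\mu_\omega$ is a
measure carried by the line $\R\omega$, then
$\|f\|_\M^2\lesssim\int_\Sp\|\mu_\omega\|^2\dd\omega$.

{\rm(ii)} For $f\in H^{\nu+1}(\R^n)$, uniformly in $x\in\R^n$,
\[
\|f\|_\M\lesssim\|\nabla^\nu f\|_2+\|\nabla^{\nu-1}\Box_xf\|_2 .
\]
\end{lemma}

\begin{proof}
(i) Let $\vartheta$ be the angle between $a$ and $\omega$. For
$h\in\R\omega$ we have $|a+h|\ge|a|\sin\vartheta$. So the expression in
\eqref{defM} is at most
$\int_\Sp(\sin\vartheta)^{-\kappa}\|\mu_\omega\|\dd\omega$. Apply the
Cauchy--Schwarz inequality, noting that $2\kappa<n-1$.

(ii) Here $\mu$ has a density, and in polar coordinates
$\|\mu_\omega\|=\int_0^\infty|\mu(\tau\omega)|\tau^{n-1}\dd\tau$. The
Cauchy--Schwarz inequality in $\tau$, with the weight
$\jb{\tau+2x\cdot\omega}$, gives
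\[
\int_\Sp\|\mu_\omega\|^2\dd\omega\le\pi\int
\Big(|h|^{2\nu}+|h|^{2\nu-2}\big(|h|^2+2x\cdot h\big)^2\Big)|\mu(h)|^2\dd h.
\]
Since $\Box_xe^{\ii h\cdot\xi}=-(|h|^2+2x\cdot h)e^{\ii h\cdot\xi}$,
Plancherel's theorem finishes the proof.
\end{proof}

Taking $x=0$ and using dilation invariance, we see that $\chi_L$, $\phi_L$
and $e^{-\tau|\xi|^2}$, $\tau>0$, are uniformly bounded in $\M$, and that
\begin{equation}\label{modul}
\|\phi_Le^{\ii h\cdot\xi/L}\|_\M\lesssim\jb h^{\nu+1}.
\end{equation}
Although $\Box_x$ has order two, it costs only one power of $|x|$ on an
outgoing wave.

\begin{lemma}\label{outgoing}
If $f=\E_xb$ and $j\ge1$, then
\[
\|(\nabla^jf)(\lambda\,\cdot)\|_{L^2(\Sp)}
+\|(\nabla^{j-1}\Box_xf)(\lambda\,\cdot)\|_{L^2(\Sp)}
\lesssim\jb x^j\theta^j[b]_{j+1}.
\]
\end{lemma}

\begin{proof}
Since $\Box_x=e^{-\ii x\cdot\xi}(\Delta_\xi+|x|^2)e^{\ii x\cdot\xi}$, we have
\[
\Box_xf=\E_x\big(\Delta b+2\ii|x|\partial_\lambda b+\ii(n-1)|x|\lambda^{-1}b\big).
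\]
The derivatives of order $i\le j-1$ of the bracket are
$O(\jb x\theta^{i+1}[b]_{j+1})$ in $L^2(\Sp)$. Also
$|\nabla^i\E_x|\lesssim\jb x^i\theta^i$. Apply the Leibniz rule.
\end{proof}

Our amplitudes will have the form $b(\xi)=\mathcal A(|\xi|)e_\xi$, where
$\mathcal A(\lambda)$ is a linear functional. For $\alpha\ne0$, the chain
rule writes $\partial^\alpha b$ as a sum of terms
$c(\xi)\mathcal A^{(i)}(\lambda)(z^\gamma e_\xi)$ with
$1\le i+|\gamma|\le|\alpha|$, where $c$ is smooth and homogeneous of degree
$i+|\gamma|-|\alpha|$. In particular
$|c|\,\theta_{i+|\gamma|}\lesssim\theta_{|\alpha|}$. Duality in $L^2(\Sp)$
therefore gives
\begin{equation}\label{dual}
[b]_j\lesssim\max_{i+|\gamma|\le j}\ \sup_{\|g\|_{L^2(\Sp)}\le1}
\theta_{i+|\gamma|}^{-1}\big|\mathcal A^{(i)}(\lambda)(z^\gamma u_g)\big|.
\end{equation}
Here the derivatives act on $\mathcal A$ only, and not on $u_g$.

\subsection{An oscillatory integral estimate}

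\begin{lemma}\label{osc}
For $f\in\M$, $d\in\{0,1,2\}$ and $a\in\R^n$,
\[
\Big|\int e^{\ii a\cdot\xi-\ii t|\xi|^{2m}}|\xi|^{-2md}\phi_Lf\dd\xi\Big|
\lesssim\|f\|_\M\,L^{n-2md}\jb{tL^{2m}}^{-\frac n2}
\Big\langle\frac{La}{\jb{tL^{2m}}}\Big\rangle^{-\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{defM} we may take $f=1$, and by scaling $L=1$. The Hessian of
$|\xi|^{2m}$ is nondegenerate on the support of $\phi_1$, so stationary phase
gives $O(\jb t^{-n/2})$ uniformly in $a$. If $|a|\ge C\jb t$ with $C$ large,
integration by parts gives $O(|a|^{-n})$, which is enough.
\end{proof}

\section{The proof of Theorem \ref{low} (low energy part)}\label{seclow}

Let $0<\lambda\le2\Lambda$, and let constants depend on $\Lambda$. Put
$(\tilde Tu)(x)=e^{-\ii\lambda|x|}(Tu)(x)$. The identity
$(I+T)^{-1}-I=-T+T^2-T^2(I+T)^{-1}T$ shows that $q_x=\E_x\chi_\Lambda b$, where
\begin{equation}\label{blow}
b(\xi)=\lambda^{2m\delta}
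\big(-\tilde Te_\xi+\tilde TTe_\xi-\tilde TT(I+T)^{-1}Te_\xi\big)(x).
\end{equation}
By \eqref{decay}, \eqref{ker2} and dominated convergence, the map
$(\lambda,\zeta)\mapsto T(\lambda)e_\zeta$ is $C^{\nu+1}$ with values in $X$.
With Lemma~\ref{inverse}, this justifies the differentiations below.

\subsection{Estimate for the amplitude}
We claim that
\begin{equation}\label{amplow}
[b]_{\nu+1}\lesssim\jb x^{-\nu}.
\end{equation}
We begin with the innermost factor in \eqref{blow}. Let $v=z^\gamma u_g$ and
$j=i+|\gamma|\le\nu+1$. For $0\le l\le j$ we have
$\theta_l|z|^{j-l}\lesssim\theta_j\jb z\jb{\lambda z}^\nu$. Hence \eqref{ker1}
gives
\[
|\tilde T^{(i)}v(x)|\lesssim\theta_j\int\Gamma(x-z)|w(z)|\dd z,\qquad
w=\big(\jb z+\lambda^\nu\jb z^{\nu+1}\big)Vu_g .
\]
By \eqref{decay} and \eqref{trace},
\[
\|w\|_{X_{-\nu}}+\|w\|_{L^2_{n/2+\ep}}
\lesssim\|u_g\|_\infty+\lambda^\nu\|u_g\|_{L^2_{-\sigma}}\lesssim1 .
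\]
Using \eqref{conv}, and then the Leibniz rule for
$T=e^{\ii\lambda|x|}\tilde T$, we obtain
\begin{equation}\label{inner}
\|\tilde T^{(i)}v\|_{X_{-\nu}}+\|T^{(i)}v\|_{X_{i-\nu}}
\lesssim\theta_{i+|\gamma|}.
\end{equation}
For the outermost factor, \eqref{ker1} and \eqref{conv} give
\begin{equation}\label{outer}
\|\tilde T^{(i)}\|_{X_a\to X_{-\nu}}\lesssim\theta_i\qquad\text{if }i+a\le1,
\end{equation}
because $\jb z^{i+a}|V|\lesssim\jb z^{-n-1}$.

Now apply \eqref{dual}. The last term of \eqref{blow} leads to expressions
\[
\tilde T^{(i_1)}\,T^{(i_2)}\,\big(\lambda^{2m\delta}(I+T)^{-1}\big)^{(i_3)}\,
T^{(i_4)}v,\qquad j=i_1+i_2+i_3+i_4+|\gamma|\le\nu+1 .
\]
By \eqref{inner}, $T^{(i_4)}v$ lies in $X$. By Lemma~\ref{inverse}, the next
two factors send it into $X_{i_2-\nu}$. Then \eqref{outer} applies, since
$i_1+i_2-\nu\le1$. The resulting $X_{-\nu}$ norm is $O(\theta_j)$. The first
two terms of \eqref{blow} are covered by \eqref{inner} and \eqref{outer}
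alone. This proves \eqref{amplow}.

\subsection{Completing the estimate for $q_x$}
The second assertion of Theorem~\ref{low} is contained in \eqref{amplow}.
For fixed $x$ we have $\nabla^j\E_x=O(\theta_j)$, so $[q_x]_{\nu+1}$ is
bounded in $\lambda$. Also
\[
\int_0^{2\Lambda}\theta^{2\nu}\lambda^{n-1}\dd\lambda<\infty .
\]
Thus the derivatives of $q_x$ on $\R^n\setminus\{0\}$ of order at most
$\nu+1$ are square integrable. They are also its distributional derivatives,
since cutting off a ball of radius $\rho$ about the origin produces errors
$O(\rho^{n-\nu-1})$ in $L^1$. So $q_x\in H^{\nu+1}$. By
Lemma~\ref{criterion}(ii), Lemma~\ref{outgoing} with $j=\nu$, and
\eqref{amplow},
\[
\|q_x\|_\M^2\lesssim\int_0^{2\Lambda}
\jb x^{2\nu}\theta^{2\nu}[b]_{\nu+1}^2\,\lambda^{n-1}\dd\lambda\lesssim1 .
\]
This proves Theorem~\ref{low}.\qed

\section{The proof of Theorem \ref{high} (high energy part)}\label{sechigh}

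In this section $\lambda\ge1$, and constants depend neither on $k$ nor on
$\Lambda$. For continuous potentials $U=(U_1,\dots,U_k)$ put
\begin{equation}\label{wk}
\begin{split}
w_k[U](\xi)&=e^{-\ii x\cdot\xi}\big(RU_1\cdots RU_ke_\xi\big)(x)\\
&=\int e^{\ii\xi\cdot(z_k-x)}\prod_{j=1}^kG_\lambda(z_{j-1}-z_j)U_j(z_j)
\dd z_1\cdots\mathrm{d}z_k,
\end{split}
\end{equation}
where $z_0=x$. We abbreviate $w_k=w_k[V,\dots,V]$.

\subsection{Estimate for the amplitudes}
The first estimate uses no smoothness of the potentials.

\begin{lemma}\label{born}
If $|U_j(z)|\le\jb z^{-n-2\ep}$ for all $j$, then $w_k[U]=\E_xb$ with
\[
[b]_{2m}\le C^k\lambda^{(1-2m)k}\jb x^{-\nu}.
\]
\end{lemma}

\begin{proof}
Since $2m\le\nu$, \eqref{ker2} allows $2m$ differentiations under the
integral sign. Put
\[
\|u\|_{(a)}=\|u\|_{X_a}+\lambda^\nu\|u\|_{L^2_{-a-\sigma}},\qquad
\tilde R=e^{-\ii\lambda|x|}R.
\]
Let $W$ be one of the $U_j$, and let $a,i\ge0$ with $a+i\le2m$. We claim that
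\begin{equation}\label{step}
\|\tilde R^{(i)}Wu\|_{X_{-\nu}}+\|R^{(i)}Wu\|_{(a+i)}
\lesssim\lambda^{1-2m}\|u\|_{(a)} .
\end{equation}
Indeed, since $a+i\le\nu$, the function $v=\jb z^iWu$ satisfies
\[
\|v\|_{X_{-\nu}}\le\|u\|_{X_a},\qquad
\|Wu\|_{L^2_{i+\sigma}}\le\|v\|_{L^2_{n/2+\ep}}\le\|u\|_{L^2_{-a-\sigma}} .
\]
As $\lambda^s=\lambda^{1-2m}\lambda^\nu$, the first bound in \eqref{step}
follows from \eqref{ker1} and \eqref{conv}. By the Leibniz rule it implies
the $X_{a+i}$ part of the second bound. The $L^2$ part is \eqref{lap}.

By \eqref{trace}, $\|z^\gamma u_g\|_{(|\gamma|)}\lesssim1$. Apply
\eqref{dual} to $b=(\tilde RU_1RU_2\cdots RU_ke_\xi)(x)$. The Leibniz rule
produces at most $k^{2m}$ terms, and each is estimated by $k$ applications
of \eqref{step}.
\end{proof}

By \eqref{step}, $\|Tu\|_{(0)}\le\frac12\|u\|_{(0)}$ for large $\lambda$, and
by \eqref{conv}, $\|Te_\xi\|_{(0)}<\infty$. So if $\Lambda$ is large, the
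Neumann series converges:
\begin{equation}\label{series}
f_x=1+\sum_{k\ge1}(-1)^kw_k,\qquad|\xi|\ge\Lambda .
\end{equation}

\subsection{Estimate for $w_k$ when $k\ge2$}
The smoothness of $V$ enters through a change of variables. Let $A$ be a
rotation multiplied by $\rho>0$. Then
$G_\lambda(Az)=\rho^{2m-n}G_{\rho\lambda}(z)$. Replacing every $z_j$ in
\eqref{wk} by $x+A(z_j-x)$, we find
\[
w_k[U]\big((A^{\mathsf T})^{-1}\xi\big)=w_k[U^A](\xi),\qquad
U_j^A(z)=\rho^{2m}U_j\big(x+A(z-x)\big).
\]
Take $A=e^{\tau B}$, where $B$ is the identity or a skew-symmetric matrix,
and differentiate at $\tau=0$. This gives
\begin{equation}\label{cov}
-(B^{\mathsf T}\xi)\cdot\nabla_\xi\,w_k[U]
=\sum_{j=1}^kw_k[U_1,\dots,Z_BU_j,\dots,U_k],
\end{equation}
where $Z_B=B(z-x)\cdot\nabla_z+\frac{2m}n\operatorname{tr}B$. By
\eqref{conv}, the differentiation is legitimate when $U_j\in C^1$ and
$|U_j|+\jb z|\nabla U_j|=O(\jb z^{-n-2\ep})$. By \eqref{decay}, we may
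therefore apply \eqref{cov} $s$ times starting from $w_k$, and
\begin{equation}\label{ZV}
|Z_{B_1}\cdots Z_{B_l}V(z)|\lesssim\jb x^l\jb z^{-n-2\ep},\qquad l\le s.
\end{equation}

\begin{lemma}\label{higher}
For $k\ge2$ and $L\ge2$ we have $\|\phi_Lw_k\|_\M\le(CL^{-1/4})^k$.
\end{lemma}

\begin{proof}
Every derivative in $\xi$ is a combination of the vector fields in
\eqref{cov}:
\[
\partial_i=\frac{\xi_i}{|\xi|^2}\,\xi\cdot\nabla
+\sum_j\frac{\xi_j}{|\xi|^2}\,(\xi_j\partial_i-\xi_i\partial_j).
\]
Let $|\alpha|=s$. It follows that $\partial^\alpha(\phi_Lw_k)$ is a sum of
$O(k^s)$ terms $c(\xi)w_k[U]$. In each term, $c$ is smooth and supported in
$L/2\le|\xi|\le2L$, and $c$ and its derivatives are $O(L^{-s})$. Each $U_j$
has the form \eqref{ZV}, and at most $s$ operators $Z_B$ occur in total. By
Lemma~\ref{born},
\[
\partial^\alpha(\phi_Lw_k)=\E_xb,\qquad
[b]_{2m}\le C^kL^{-s}\jb x^{s-\nu}L^{(1-2m)k}.
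\]
In particular $\phi_Lw_k\in H^{\nu+1}$. Apply Lemma~\ref{outgoing} with
$j=2m-1$. Since $s+2m-1=\nu$, the powers of $\jb x$ cancel. Since $\Box_x$
commutes with $\partial^\alpha$, Lemma~\ref{criterion}(ii) gives
\[
\|\phi_Lw_k\|_\M\le C^kL^{\frac n2-s-(2m-1)k}=C^kL^{\frac12-(2m-1)(k-1)} .
\]
For $k\ge2$ the exponent is at most $\frac32-k\le-\frac k4$.
\end{proof}

\subsection{Estimate for $w_1$}
For $k=1$ the preceding argument loses $L^{1/2}$, so we use an explicit
formula.

\begin{lemma}\label{first}
We have $\|\phi_Lw_1\|_\M\lesssim1$ for $L\ge1$. If $m=1$, then $w_1$, defined
by \eqref{wk} for all $\xi\ne0$, satisfies $\|w_1\|_\M\lesssim1$.
\end{lemma}

\begin{proof}
Taking Fourier transforms,
\[
w_1(\xi)=(2\pi)^{-n}\int
\frac{e^{\ii x\cdot\eta}\hat V(\eta)}{|\xi+\eta|^{2m}-|\xi|^{2m}-\ii0}\dd\eta .
\]
We bound the norms in question by $\|\jb\eta^s\hat V\|_{H^1}$, which is
finite by \eqref{decay}. For fixed $x$ and $\xi\neq0$ the integral is
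continuous in this norm, because the reciprocal of the denominator lies in
$H^{-1}_{\rm loc}$ and $2m+s>\frac n2$. By density we may assume that
$\hat V\in C_0^\infty(\R^n\setminus\{0\})$.

Let $v\in C_0^\infty(\R^n\setminus\{0\})$. Write $\eta=r\omega$ and use
$(u-\ii0)^{-1}=\ii\int_0^\infty e^{-\ii\tau u}\dd\tau$. Then
\begin{equation}\label{yajima}
J[v](\xi):=\int\frac{e^{\ii x\cdot\eta}v(\eta)\dd\eta}{|\eta|^2+2\xi\cdot\eta-\ii0}
=\ii\int_\Sp\int_0^\infty e^{-2\ii\tau\omega\cdot\xi}
\mathcal L(\omega,x\cdot\omega-\tau)\dd\tau\dd\omega,
\end{equation}
where $\mathcal L(\omega,\tau)=\int_0^\infty e^{\ii r\tau}r^{n-2}v(r\omega)\dd r$.
By the Cauchy--Schwarz inequality and Plancherel's theorem,
$\|\mathcal L(\omega,\cdot)\|_{L^1}\lesssim\|r^{n-2}v(r\omega)\|_{H^1(0,\infty)}$.
Since $n\ge5$, Lemma~\ref{criterion}(i) yields
\begin{equation}\label{J}
\|J[v]\|_\M^2\lesssim\int\jb\eta^{n-3}\big(|v|^2+|\nabla v|^2\big)\dd\eta .
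\end{equation}
If $m=1$, then $2s=n-3$ and $w_1=(2\pi)^{-n}J[\hat V]$, so we are done.

If $m\ge2$, factor
\begin{equation}\label{factor}
|\xi+\eta|^{2m}-|\xi|^{2m}=\frac{|\eta|^2+2\xi\cdot\eta}{\Pi(\xi,\eta)},\qquad
\Pi(\xi,\eta)=\Big(\sum_{j=0}^{m-1}|\xi+\eta|^{2j}|\xi|^{2(m-1-j)}\Big)^{-1}.
\end{equation}
The function $\Pi$ is positive and smooth on $\R^{2n}\setminus\{0\}$, and
homogeneous of degree $2-2m$. Let $\tilde\phi_L=\phi_{L/2}+\phi_L+\phi_{2L}$,
which equals $1$ on the support of $\phi_L$. For $L\ge1$, Fourier inversion
in $\xi/L$ gives
\[
\tilde\phi_L(\xi)\Pi(\xi,\eta)=\int e^{\ii h\cdot\xi/L}\Pi_h(\eta)\dd h,\qquad
|\Pi_h|+|\nabla\Pi_h|\lesssim\jb h^{-2n}\jb\eta^{2-2m}.
\]
Hence
\[
\phi_Lw_1=(2\pi)^{-n}\int\phi_Le^{\ii h\cdot\xi/L}J[\Pi_h\hat V]\dd h .
\]
The lemma follows from \eqref{modul} and \eqref{J}, since $n-3+2(2-2m)=2s$.
\end{proof}

\subsection{Completing the estimate for $p_x$}
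By \eqref{series},
\[
p_x=1-(1-\chi_\Lambda)w_1+\sum_{L>\Lambda}\sum_{k\ge2}(-1)^k\phi_Lw_k .
\]
If $\Lambda$ is large, the double series converges absolutely in $\M$,
uniformly in $x$, by Lemma~\ref{higher}. Lemma~\ref{first} handles the second
term, because $\phi_L(1-\chi_\Lambda)=0$ for $L<\Lambda$. This proves
Theorem~\ref{high}.\qed

\section{Completing the proof of Theorem \ref{main}}\label{secend}

Fix $\Lambda$ as in Theorem~\ref{high}. The two theorems imply
$|f_x(\xi)|\lesssim1+|\xi|^{-2m}$. Since $n>4m$, \eqref{expansion} shows that
for $\tau>0$ the operator $e^{-\ii tH-\tau|H|^{1/m}}P_{ac}(H)$ has the kernel
\[
K_\tau(t,x,y)=(2\pi)^{-n}\int e^{\ii(x-y)\cdot\xi-\ii t|\xi|^{2m}}
e^{-\tau|\xi|^2}f_x\overline{f_y}\dd\xi ,
\]
with an absolutely convergent integral. It suffices to prove, uniformly in
$\tau$, that
\begin{equation}\label{goal}
|K_\tau(t,x,y)|\lesssim\jb t^{2\delta}\Psi_t(x-y).
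\end{equation}
Indeed, the operators converge strongly as $\tau\to0$. So a weak* limit point
of $K_\tau(t,\cdot,\cdot)$ in $L^\infty(\R^{2n})$ is a kernel of
$e^{-\ii tH}P_{ac}(H)$. It obeys \eqref{goal} after a change on a null set.

Write $f_x\overline{f_y}=\sum_{l=0}^2|\xi|^{-2m\delta l}g_l$, where
\[
g_0=p_x\overline{p_y},\qquad g_1=p_x\overline{q_y}+q_x\overline{p_y},\qquad
g_2=q_x\overline{q_y}.
\]
Since $\M$ is an algebra, $\|\tilde\phi_Le^{-\tau|\xi|^2}g_l\|_\M\lesssim1$
for all $L$. If $m=1$, then also $\|g_l\|_\M\lesssim1$. Fix $l$ and put
$d=\delta l$. If $m=1$ and $d=0$, the contribution of $g_l$ is
$O(|t|^{-n/2})$, because the inverse Fourier transform of
$e^{-(\tau+\ii t)|\xi|^2}$ has this bound. This is \eqref{goal}, as
$\kappa_0=0$.

In the other cases insert $1=\sum_L\phi_L$. Put $N=|t|^{\frac1{2m}}L$ and
$a=|t|^{-\frac1{2m}}(x-y)$. By Lemma~\ref{osc}, the piece with index $L$ is
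bounded by a multiple of $|t|^{d-\frac n{2m}}S_N$, where
\[
S_N=\begin{cases}
N^{-2md}\,r^{-\kappa_0}\jb{a/r}^{-\kappa},\quad r=N^{2m-1},& N\ge1,\\[2pt]
N^{n-2md}\jb{Na}^{-\kappa}\le N^{n-2md-\kappa}\jb a^{-\kappa},& N<1 .
\end{cases}
\]
The sum over $N\ge1$ is $O(\jb a^{-\kappa_0})$. For $m\ge2$ this holds
because $0<\kappa_0<\kappa$, and for $m=1$ because $d\ge1$. If $d\le1$, the
sum over $N<1$ is $O(\jb a^{-\kappa})$, since $n-2m>\kappa$. All these pieces
together contribute $O(|t|^d\Psi_t(x-y))$, as required.

There remain the pieces with $d=2$ and $N<1$, which occur only if $\delta=1$.
They are supported in $|\xi|\le\rho$, where
$\rho=2\min(\Lambda,|t|^{-\frac1{2m}})$. By the second assertion of
Theorem~\ref{low}, their sum is bounded by
\[
\int_{|\xi|\le\rho}\frac{|q_x||q_y|}{|\xi|^{4m}}\dd\xi
\lesssim\rho^{n-4m}\jb x^{-\nu}\jb y^{-\nu}
\lesssim\jb t^{2-\frac n{2m}}\jb{x-y}^{-\kappa_0}
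\lesssim\jb t^2\Psi_t(x-y).
\]
The last step uses $\jb a\le\max(1,|t|^{-\frac1{2m}})\jb{x-y}$ and
$\kappa_0\le n$. This proves \eqref{goal}, and with it both parts of
Theorem~\ref{main}.\qed

\end{document}
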